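\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tb}{\bar t_N}

\title{The limit law of the gelation time\\ for superlinear Marcus--Lushnikov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the coagulation rate grows like the $q$th power of the larger size, with $q>1$, a Marcus--Lushnikov process of total mass $N$ gels in a time that vanishes as $N\to\infty$. We find the limit law of this time for every $q>1$, for monodisperse initial data and a class of rates that contains the usual power laws. The fluctuations are of Gumbel type and of order $(\log N)^{-q}$, all moments converge, and the centering is determined by a finite asymptotic expansion. The same law governs the appearance of the gel and the collapse of the whole system into one particle. We also show that, to leading order, the rate $m^q+n^q$ with monodisperse data has the largest expected time of complete gelation among all larger rates and all initial data. This gives the optimal form of Rezakhanlou's bounds for instantaneous and complete gelation.
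\end{abstract}

\section{Introduction}

Consider particles with sizes in $\mathbb N$ that merge in pairs at a positive symmetric rate $\alpha(m,n)$. In the mean field description, the density $f_n$ of particles of size $n$ obeys the Smoluchowski equation (SE)
\begin{equation}\label{SE}
\frac{df_n}{dt}=Q_n^+(f)-f_n\sum_{m\ge1}\alpha(m,n)f_m,\qquad
Q_n^+(f)=\frac12\sum_{m=1}^{n-1}\alpha(m,n-m)f_mf_{n-m}.
\end{equation}
If $\alpha$ grows quickly, part of the mass $\sum_n nf_n$ escapes to infinite size. This is called gelation; see \cite{AIM,F} for recent criteria. For rates such as $m^q+n^q$ with $q>1$, no solution conserves mass on any time interval, as van Dongen \cite{vD} argued and Carr and da Costa \cite{CdC} proved. The gelation time is then a finite size effect, and it has to be studied in a particle system.

In the Marcus--Lushnikov process (MLP), the particles have total mass $N$, and each unordered pair of particles, of sizes $m$ and $n$, merges at rate $\alpha(m,n)/N$. We write $L_n(t)$ for the number of particles of size $n$, $\cA$ for the generator, and $\bP_N$, $\bE_N$ for probability and expectation. The times of interest are
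\[
T_k(\delta)=\inf\Big\{t:\sum_{n\ge k}nL_n(t)\ge\delta N\Big\},\qquad
\tilde\tau=\inf\{t:L_N(t)=1\}.
\]
The second is the time of complete gelation. For $k\le N$ and $0<\delta\le 1$ we have $T_k(\delta)\le T_N(\delta)=\tilde\tau$.

Spouge \cite{S} conjectured from simulations that $\tilde\tau\to0$ for superlinear rates, and Jeon \cite{J} proved this for a class that includes $m^qn+n^qm$. Quantitative bounds are due to Rezakhanlou.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{R}}]\label{old}
If $\alpha(m,n)\ge m^q+n^q$ with $1<q<2$, then for $\delta<1$ and small $c>0$,
\[
\bE_N T_{c\log N/\log\log N}(\delta)\le C(\log N)^{-\theta}
\]
for every $\theta$ below an explicit positive threshold, which is at most $(q-1)/4$. If $\alpha(m,n)\ge m^qn+n^qm$ with $q>1$, then $\bE_N\tilde\tau\le C(\log\log N/\log N)^{q-1}$.
\end{theorem}

Throughout the paper $q>1$, and
\[
\beta=q-1,\qquad \omega=\int_0^\infty\frac{du}{1+u^q}=\frac{\pi/q}{\sin(\pi/q)},\qquad c_0=\beta\omega^{q/\beta},
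\]
\[
\tb=\Big(\frac{c_0}{\log N}\Big)^{\beta},\qquad \lambda_N=\Big(\frac{\log N}{\beta\omega}\Big)^q .
\]
Malyshkin and Goodman \cite{MG} conjectured that the true order of the gelation time is $(\log N)^{1-q}$. Their heuristic replaces MLP by $N$ independent particles that absorb only monomers. Such a particle becomes infinite at time $W=\sum_{k\ge1}k^{-q}\mathbf e_k$, where the $\mathbf e_k$ are independent standard exponentials. For small $t$, their saddle point computation approximates $\bP(W\le t)$ by
\begin{equation}\label{phi}
\phi(t)=(2\pi)^{\beta/2}\sqrt{q/\beta}\;t^{-1/2}\exp(-c_0t^{-1/\beta}),
\end{equation}
and $N\phi(t)=1$ gives $t\sim\tb$.

Our main result is the limit law of the gelation time in MLP itself. It uses two assumptions on the rate.
\begin{itemize}
\item[(H1)] For some $C$ and $q'$, we have $C^{-1}n^q\le\alpha(m,n)\le Cn^qm^{q'}$ for all $m,n$.
\item[(H2)] There are $\e>0$ and a finite set $\Gamma_0\subset[0,1]$ containing $0$ such that, for each fixed $m$,
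\[
\alpha(m,n)=n^q\big(B_m(n)+O(n^{-1-\e})\big),\qquad B_m(x)=\sum_{a\in\Gamma_0}b_{m,a}x^{-a},\qquad b_{1,0}=1 .
\]
\end{itemize}
The condition $b_{1,0}=1$ only fixes the unit of time. Let $\Gamma$ be the set of finite sums of elements of $\Gamma_0\cup\{\beta,1\}$, with repetitions allowed. It has finitely many points in every bounded interval.

\begin{theorem}\label{main}
Assume \textup{(H1)}, \textup{(H2)} and $L_1(0)=N$. There are constants $C_*>0$, $\kappa$ and $c_a$, $a\in\Gamma\cap(0,1)$, with the following property. Put
\begin{equation}\label{U}
U(t)=C_*\,t^{\kappa}\exp\Big(-\sum_{a\in\Gamma,\ 0\le a<1}c_a\,t^{-(1-a)/\beta}\Big),
\end{equation}
and let $t_N\sim\tb$ be the root of $NU(t_N)=1$ that tends to $0$. Let $\tau=\tilde\tau$, or more generally $\tau=T_{k_N}(\delta)$ with $2\le k_N\le N$ and $\delta\in(0,1]$ fixed. Then
\begin{equation}\label{gumbel}
\lim_{N\to\infty}\bP_N\big(\lambda_N(\tau-t_N)>x\big)=\exp(-e^x),\qquad x\in\mathbb R,
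\end{equation}
and all moments of $\lambda_N(\tau-t_N)$ converge. In particular, with $\gamma$ denoting Euler's constant,
\[
\bE_N\tau=t_N-\frac{\gamma+o(1)}{\lambda_N},\qquad \operatorname{Var}\tau\sim\frac{\pi^2}{6\lambda_N^2}.
\]
\end{theorem}

\begin{remark}
(i) The assumptions hold for $m^qn^b+n^qm^b$ with $0\le b<q$, and so for both rates in Theorem~\ref{old}. They also hold for $(mn)^q$ and for $(m^b+n^b)^{q/b}$ with $b>0$, and so for both families simulated in \cite{MG}.

(ii) The constants $c_a$ and $\kappa$ are computed by finitely many integrations in the proof of Lemma~\ref{wkb}. The constant $C_*$ involves, in addition, the limit of a recursively defined sequence.
\end{remark}

The fluctuations are smaller than $\tb$ by a factor of order $\log N$. At this precision the absorption of particles other than monomers matters, and $U$ differs from $\phi$. We describe the difference for the basic example.

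\begin{theorem}\label{sum}
Let $\alpha(m,n)=m^q+n^q$.
\begin{itemize}
\item[\textup{(i)}] If $q>2$, then $U=\Xi\phi$. Here $\Xi=\lim_n d_n/((n-1)!)^\beta\in(1,\infty)$, where $d_1=1$ and $(n-1)d_n=\sum_{m<n}m^qd_md_{n-m}$.
\item[\textup{(ii)}] If $q=2$, then $U(t)=C_*t^{-3/2}e^{-\pi^2/(4t)}$.
\item[\textup{(iii)}] If $1<q<2$, the sum in \eqref{U} runs over $a=j\beta$ with $0\le j<1/\beta$, and $\kappa=-1/2$ whenever $1/\beta$ is not an integer. Moreover
\[
t_N=\tb-(\vartheta_q+o(1))\,\tb^{\,2},\qquad \vartheta_q=\frac{q\,|\tan(\pi/q)|}{2\pi\beta}-\frac12>0 .
\]
\end{itemize}
\end{theorem}

Thus MLP gels earlier than the root of $N\phi(t)=1$. In units of $\lambda_N^{-1}$, the advance is of order $1$, $\log\log N$ and $(\log N)^{2-q}$ in the three cases.

Theorem~\ref{main} is restricted to regular rates and monodisperse data. Our last result needs only the lower bound in the first part of Theorem~\ref{old}.

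\begin{theorem}\label{unif}
For every $q>1$ there is $C=C(q)$ such that, for all $N\ge2$, all rates $\alpha(m,n)\ge m^q+n^q$ and all initial configurations,
\[
\bE_N\tilde\tau\le\Big(\frac{c_0}{\log N}\Big)^{q-1}\Big(1+\frac{C}{\sqrt{\log N}}\Big).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{unif} implies both parts of Theorem~\ref{old}. By Theorem~\ref{main}, neither the exponent nor the leading constant can be improved, even if $\tilde\tau$ is replaced by $T_2(\delta)$.
\end{remark}

We prove Theorem~\ref{unif} in Section~\ref{s2}. In Section~\ref{s3} we reduce Theorem~\ref{main} to an estimate for a truncated SE, which is proved in Section~\ref{s4}. Section~\ref{s5} contains the computations for Theorem~\ref{sum}. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means that a ratio lies between two such constants.

\section{Complete gelation}\label{s2}

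In this section $\alpha(m,n)\ge m^q+n^q$, the initial configuration is arbitrary, and constants depend only on $q$. Let $\sigma_K$ be the first time at which some particle has size greater than $K$. Theorem~\ref{unif} rests on two lemmas. The first says that one large particle quickly absorbs all the others; it is a variant of the marked particle argument in \cite[Section 4]{R}. The second bounds the wait for such a particle.

\begin{lemma}\label{run}
If a particle of size at least $k$ is present at time $0$, then for all integers $j\ge1$,
\[
\bE_N\tilde\tau^j\le j!\,\big[C(k^{-\beta}+N^{-\beta}\log N)\big]^j .
\]
\end{lemma}

\begin{lemma}\label{nuc}
For every integer $K$ with $2\le K\le\sqrt N$ and every $t>0$,
\[
\bP_N(\sigma_K>t)\le\exp\Big(-NK^{-3}\,\bP\big(W\le(1-1/K)^2t\big)\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{unif}]
By Lemma~\ref{run} with $k=1$, we may assume that $N$ is large. Let $\ell>0$ and $\lambda=\ell^q$. Comparison with an integral gives
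\[
-\log\bE e^{-\lambda W}=\sum_k\log(1+\lambda k^{-q})\le q\omega\ell .
\]
Under the law tilted by $e^{-\lambda W}$, the variable $\lambda W$ is a sum of independent exponentials with means $\lambda/(\lambda+k^q)$. Its mean lies in $[\omega\ell-1,\omega\ell]$ and its variance is at most $\omega\ell$. With tilted probability at least $3/4$ it is therefore within $d=1+2\sqrt{\omega\ell}$ of $\omega\ell$. Removing the tilt gives
\[
\bP(\lambda W\le\omega\ell+d)\ge\tfrac34e^{-\beta\omega\ell-d}.
\]
Take
\begin{equation}\label{K}
K=\big\lceil(\log N)^{2q/\beta}\big\rceil
\end{equation}
and $\beta\omega\ell=\log N-C'\sqrt{\log N}$, with $C'$ so large that $\frac34NK^{-3}e^{-\beta\omega\ell-d}\ge\log N$. Lemma~\ref{nuc} gives $\bP_N(\sigma_K>t)\le1/N$ for
\[
t=(1-1/K)^{-2}\lambda^{-1}(\omega\ell+d)=\tb\big(1+O((\log N)^{-1/2})\big).
\]
This holds from every configuration, so $\bE_N\sigma_K\le t/(1-1/N)$ by the Markov property. Finally, $\bE_N(\tilde\tau-\sigma_K)\le C(\log N)^{-2q}$ by Lemma~\ref{run}.
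\end{proof}

\begin{proof}[Proof of Lemma~\ref{run}]
Let $X$ be the largest size, which never decreases. A particle of size $X$ merges with a given particle of size $m\le X$ at rate at least $X^q/N$. Since $v\mapsto1-(1+v)^{-\beta}$ is concave, this lowers $X^{-\beta}$ by at least $(1-2^{-\beta})mX^{-q}$. Hence
\[
\cA X^{-\beta}\le-(1-2^{-\beta})(1-X/N),
\]
and the expected time until $X>N/2$ is at most $Ck^{-\beta}$. After that, when $i$ other particles remain, the next merger occurs at rate at least $i(N/2)^q/N$. Summing the inverse rates proves the case $j=1$. The hypothesis is preserved by the dynamics, so the general case follows by induction from $\tilde\tau^j=j\int_0^{\tilde\tau}(\tilde\tau-s)^{j-1}ds$ and the Markov property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{nuc}]
For $k\ge0$ put $h_k(x)=(x-k)_+^2$ and $H_k=\sum_nh_k(n)L_n$. A merger of sizes $n$ and $m$ increases $H_k$ by
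\[
\Delta_k(n,m)=\int_0^n\!\!\int_0^m h_k''(u+v)\,dv\,du .
\]
The function $h_k''=2\cdot\one_{(k,\infty)}$ is nondecreasing, so $0\le m\Delta_k(n,1)\le\Delta_k(n,m)\le2mn$. For $k\ge1$ we have $\Delta_k(n,1)=h_{k-1}(n)-h_k(n)$, which vanishes for $n<k$. If the sizes $n_1,n_2,\dots$ of the particles are all at most $K$, then $1-n_i/N\ge1-1/K$, and for $k\ge1$
\begin{equation}\label{Hk}
\cA H_k\ge\frac1N\sum_{i\ne j}n_i^q\,n_j\,\Delta_k(n_i,1)\ge(1-1/K)\,k^q(H_{k-1}-H_k).
\end{equation}

Let $(w_k(u))_{0\le k\le K}$ be the law at time $u$ of the chain that starts at $K$ and jumps from $k$ to $k-1$ at rate $(1-1/K)^2k^q$. For $0\le s\le t$ put $\Phi_s=K^{-3}\sum_kw_k(t-s)H_k$. Before $\sigma_K$, inequality \eqref{Hk} gives
\[
\partial_s\Phi_s+(1-1/K)\cA\Phi_s\ge0 .
\]
Moreover, every possible jump $v$ of $\Phi_s$ lies in $[0,2/K]$, so that $1-e^{-v}\ge(1-1/K)v$. Thus $(\partial_s+\cA)e^{-\Phi_s}\le0$, and $e^{-\Phi_s}$ stopped at $\sigma_K$ is a supermartingale. On $\{\sigma_K>t\}$ we have $\Phi_t=K^{-3}H_K=0$. Therefore $\bP_N(\sigma_K>t)\le e^{-\Phi_0}$. The lemma follows because $H_0\ge N$ and $w_0(t)\ge\bP(W\le(1-1/K)^2t)$.
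\end{proof}

\section{Law of the gelation time}\label{s3}

From now on we work under the assumptions of Theorem~\ref{main}, with $K$ given by \eqref{K} and $N$ large. Put $A=3q/\beta^2$ and fix an integer $r\ge\max(2,2A)$. Constants may depend on $\alpha$ and $r$.

We compare MLP with the truncated SE
\begin{equation}\label{tSE}
\frac{df_n}{ds}=Q_n^+(f)-\Lambda_nf_n,\qquad \Lambda_n=\sum_{m\le r}\alpha(m,n)f_m,\qquad f_n(0)=\one(n=1).
\end{equation}
The first $r$ equations form a closed system, whose solution is nonnegative and satisfies $\sum_{m\le r}mf_m\le1$. The others are linear equations, solved one after another. By induction on $n$, we have $f_n(s)=s^{n-1}g_n(s)$ with $g_n$ smooth and positive on $[0,\infty)$. The numbers $d_n=g_n(0)$ satisfy the usual short time recursion (see \cite{L})
\begin{equation}\label{dn}
d_1=1,\qquad (n-1)d_n=Q_n^+(d).
\end{equation}
The total flux across size $K$ up to time $t$ is
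\begin{equation}\label{flux}
u_N(t)=\frac12\int_0^t\sum_{m,n\le K<m+n}\alpha(m,n)f_m(s)f_n(s)\,ds .
\end{equation}
The analytic part of the proof is the following estimate.

\begin{theorem}\label{fluxthm}
There is a function $U$ of the form \eqref{U}, independent of $r$, such that $u_N(t)/U(t)\to1$ uniformly for $t\in[\tb/2,2\tb]$.
\end{theorem}

For the probabilistic part we use the \emph{frozen process}, in which pairs merge at rate $\alpha_K(m,n)/N$, where $\alpha_K(m,n)=\alpha(m,n)\one(m,n\le K)$. Its particles have size at most $2K$. We couple it to MLP so that the two agree up to and including time $\sigma_K$. If $Z(t)$ is its number of particles of size greater than $K$, then $\{\sigma_K>t\}=\{Z(t)=0\}$.

\begin{lemma}\label{sol}
Start the frozen process from $N'$ monomers, where $N-\sqrt N\le N'\le N$, keeping the rates $\alpha_K/N$. With probability at least $1-\exp(-N^{1/4})$, for all $s\le2\tb$,
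\[
\sum_{m\le r}\Big|\frac{L_m(s)}N-f_m(s)\Big|+\sum_{m>r}\frac{L_m(s)}N\le CK\,\tb^{\,r}.
\]
\end{lemma}

\begin{lemma}\label{fact}
Suppose that $r$ is so large that $\eta_N=K^{q+q'+2}\,\tb^{\,r}\to0$. For each fixed $j\ge1$, uniformly for $t\le2\tb$,
\[
\bE_N\big[Z(t)(Z(t)-1)\cdots(Z(t)-j+1)\big]=(Nu_N(t))^j\,(1+O(\eta_N)).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $M>0$, choose $r$ so that $\eta_N\le(\log N)^{-M}$ for large $N$. Neither $t_N$ nor $X_N=\lambda_N(\sigma_K-t_N)$ depends on this choice.

\emph{Step 1: the law of $\sigma_K$.} By \eqref{U}, $U'(t)/U(t)\sim(\omega/t)^{q/\beta}$ as $t\to0$, and $(\omega/\tb)^{q/\beta}=\lambda_N$. Theorem~\ref{fluxthm} therefore gives $Nu_N(t_N+x/\lambda_N)\to e^x$. By Lemma~\ref{fact} and the method of moments, $Z(t_N+x/\lambda_N)$ converges in law to a Poisson variable with mean $e^x$. Hence $\bP_N(X_N>x)\to\exp(-e^x)$.

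\emph{Step 2: moments.} On $[\tb/2,2\tb]$ we have $U'/U\ge c\lambda_N$. Apply Markov's and Chebyshev's inequalities to $Z$, using Lemma~\ref{fact} with $j=1,2$. For $x\ge0$ this gives
\begin{equation}\label{tails}
\bP_N(X_N\le-x)\le Ce^{-cx},\qquad \bP_N(X_N>x)\le Ce^{-cx}+C(\log N)^{-M},
\end{equation}
provided that $t_N-x/\lambda_N$, respectively $t_N+x/\lambda_N$, lies in that interval. Since $\lambda_N\tb\asymp\log N$, the event $G=\{\tb/2\le\sigma_K\le2\tb\}$ has probability $1-O((\log N)^{-M})$.

By (H1), Lemma~\ref{run} applies after a linear change of time. In particular each moment of $\tilde\tau$ is bounded in $N$. We use \eqref{tails} on $G$, and the Cauchy--Schwarz inequality with $\sigma_K\le\tilde\tau$ off $G$, to get
\[
\bE_N|X_N|^j\le C+C(\log N)^{j-M}+C(\log N)^{qj-M/2}.
\]
This is bounded if $M>2qj$. As $j$ is arbitrary, all moments of $X_N$ converge.

\emph{Step 3: from $\sigma_K$ to $\tau$.} By Lemma~\ref{run}, the $L^j$ norm of $\tilde\tau-\sigma_K$ is $O((\log N)^{-2q})=o(1/\lambda_N)$. On the intersection of $G$ with the event in Lemma~\ref{sol}, we have $L_1(s)=N-o(N)$ for $s\le\sigma_K$, and therefore $\sigma_K\le\tau\le\tilde\tau$. The complement of this intersection has probability $O((\log N)^{-M})$, and on it $|\tau-\sigma_K|\le\tilde\tau$. Taking $M>2qj$ again, we obtain $\lambda_N(\tau-\sigma_K)\to0$ in $L^j$ for every $j$.
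\end{proof}

\begin{proof}[Proof of Lemma~\ref{sol}]
Put $l_n=L_n/N$. Call a particle small if its size is at most $r$, and large otherwise. For $m\le n\le r$, the number of mergers between sizes $m$ and $n$ is a counting process. Its intensity is $N\alpha(m,n)l_ml_n$ if $m<n$, and $\frac12N\alpha(n,n)l_n^2+O(1)$ if $m=n$. These intensities are $O(N)$. By the exponential martingale inequality, outside an event of probability $C\exp(-cN^{1/3})$, all these processes stay within $N^{2/3}$ of their compensators on $[0,1]$. We work on this event.

Counting only the mergers that create particles, we find by induction that $l_n(s)\le C(s^{n-1}+N^{-1/3})$ for $n\le r$. The number of large particles increases only when two small particles with total size greater than $r$ merge. For $s\le2\tb$ it is therefore at most $CN(s^r+N^{-1/3})\le CN\tb^{\,r}$.

The mass of the large particles is then at most $CKN\tb^{\,r}$. This mass never decreases, and it increases by at least one whenever a small particle merges with a large one. So the same bound holds for the number of such mergers. Consequently $(l_m)_{m\le r}$ solves the integrated form of the first $r$ equations in \eqref{tSE} up to an error $O(K\tb^{\,r})$. Gronwall's inequality finishes the proof.
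\end{proof}

\begin{proof}[Proof of Lemma~\ref{fact}]
We expand over merger histories, a representation used for other purposes in \cite{Ja,AKLP}. Label the monomers, so that particles are blocks of a partition of $\{1,\dots,N\}$.

A history of a finite set $V$ is a path $(h(s))_{s\le t}$ of partitions of $V$ that goes from singletons to the single block $V$ by binary mergers. Let $\Pi_V(dh)$ be the measure that sums over the possible sequences of mergers, integrates over their ordered times, and gives each merger the weight $\alpha_K$ of the two sizes involved. Set
\[
\Lambda[h]=\int_0^t\sum_{B\in h(s),\,|B|\le K}\Lambda_{|B|}(s)\,ds,\qquad
\psi_n(t)=\frac1{n!}\int e^{-\Lambda[h]}\,\Pi_{\{1,\dots,n\}}(dh).
\]
Then $\psi_1=f_1$. For $n\ge2$, splitting a history at its last merger gives
\[
\psi_n(t)=\frac12\int_0^t\sum_{m<n}\alpha_K(m,n-m)\psi_m(s)\psi_{n-m}(s)\exp\Big(-\one(n\le K)\int_s^t\Lambda_n\Big)ds .
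\]
Hence $\psi_n=f_n$ for $n\le K$, and $\sum_{K<n\le2K}\psi_n=u_N$.

Take disjoint sets $V_1,\dots,V_j$ of sizes $n_i\in(K,2K]$, and let $k=\sum_in_i$. The density of a path of the frozen process is the product of its jump rates times the exponential of minus the integrated total rate. On the event that all $V_i$ are blocks at time $t$, split the total rate into three parts: pairs inside $\bigcup_iV_i$, pairs outside it, and mixed pairs. This shows that the event has probability
\begin{equation}\label{hist}
N^{j-k}\int e^{-\mathcal I}\;\bE'\exp\Big(-\sum_i\Lambda'[h_i]\Big)\prod_i\Pi_{V_i}(dh_i).
\end{equation}
Here $\mathcal I=O(K^{q+q'+2}/N)$ is the integrated rate of the inside pairs. The expectation $\bE'$ refers to a frozen process $L'$ on the remaining $N-k$ monomers. The quantity $\Lambda'[h]$ is defined like $\Lambda[h]$, with $\Lambda'_n=N^{-1}\sum_{m\le K}\alpha(m,n)L'_m$ in place of $\Lambda_n$.

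On the event of Lemma~\ref{sol} for $L'$, we have $|\Lambda_n'-\Lambda_n|\le CK^{q+q'+1}\tb^{\,r}$ for $n\le K$, and so $\sum_i|\Lambda'[h_i]-\Lambda[h_i]|\le C\eta_N$. The complementary event contributes at most $\exp(-N^{1/4})$ to the expectation. This is negligible, because $\sum_i\Lambda[h_i]\le CK^{q+1}$. Thus \eqref{hist} equals $(1+O(\eta_N))N^{j-k}\prod_in_i!\,\psi_{n_i}(t)$. There are $(1+O(K^2/N))N^k/\prod_in_i!$ choices of $(V_1,\dots,V_j)$ with the given sizes. Summing over these choices and over the sizes proves the lemma.
\end{proof}

\section{Flux into large particles}\label{s4}

To prove Theorem~\ref{fluxthm} we need $f_n(s)$ up to a factor $1+o(1)$ for large $n$ and small $s$. We build an approximate solution of WKB type, whose relative error in \eqref{tSE} is summable in $n$, and compare it with $f$ by a maximum principle. Formal WKB expansions for the early blowup of one-dimensional Markov chains appear in \cite{DAM}.

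The following heuristic, which is not used in the proofs, explains our variables. Tilting the birth process of \cite{MG} by $e^{-\lambda W}$ changes its rate at size $x$ from $x^q$ to $x^q+\lambda$. It then reaches size $x$ at about time $s=\int_0^xdu/(u^q+\lambda)$. With $p=x^q/\lambda$, its rate has been multiplied by $z=1+1/p$. Under the same tilt, absorbing a particle of size $m$ has weight $f_mz^m$, which is of order $(sz)^{m-1}$ relative to a monomer. So $sz$ is the small parameter of the expansion.

For $p\ge0$ put $\xi=(1+p)^{1/q}$. Let $\cH^\mu$ be the class of $h\in C^\infty[0,\infty)$ with $h^{(k)}(p)=O(\xi^{\mu-qk})$ for every $k\ge0$. Exponents add under multiplication, and differentiation lowers the exponent by $q$. If $h\in\cH^\mu$ and $h\asymp\xi^\mu$, then $1/h\in\cH^{-\mu}$.

If $0\le a<1$ and $E\in\cH^{a-q}$, then $J(p)=\int_0^1u^{-a}E(pu^q)\,du$ satisfies
\begin{equation}\label{transport}
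\begin{gathered}
(1-a)J+qpJ'=E,\qquad J\in\cH^{a-1},\\
J(p)=p^{(a-1)/q}\Big(\int_0^\infty v^{-a}E(v^q)\,dv+O(p^{-\beta/q})\Big)\quad\text{for }p\ge1 .
\end{gathered}
\end{equation}
The equation is an integration by parts. For the estimates, differentiate under the integral and substitute $v=p^{1/q}u$. The resulting integrands $v^{qk-a}E^{(k)}(v^q)$ are integrable at zero and $O(v^{-q})$ at infinity.

Define $z=1+1/p$ and
\[
Y(p)=\int_0^1\frac{p\,du}{1+pu^q}=p^{\beta/q}I(p^{1/q}),\qquad I(v)=\int_0^v\frac{du}{1+u^q}.
\]
Apply \eqref{transport} with $a=0$ to $E=(1+p)^{-1}$ and to $E=(1+p)^{-2}$. It shows that $Y/p$ and $Y'$ belong to $\cH^{-1}$, that both are $\asymp\xi^{-1}$, and that
\begin{equation}\label{Yid}
qpY'=\beta Y+z^{-1},\qquad Y'+qpY''=(1+p)^{-2}.
\end{equation}
In particular $Y$ is an increasing bijection of $[0,\infty)$. For $x,s>0$ we define $p=p(x,s)$ by $Y(p)=sx^\beta$. Then $z$, $\xi$ and $\nu=x/\xi$ become functions of $(x,s)$, and $z$ is decreasing in $x$. Since $zY\asymp1+Y\asymp\xi^\beta$,
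\begin{equation}\label{nu}
sz\asymp\nu^{-\beta}\asymp x^{-\beta}+s,\qquad\text{and so}\qquad \nu\asymp\min(x,s^{-1/\beta}).
\end{equation}
In formulas indexed by $n$, these functions are evaluated at $(n,s)$. We shall work in the region
\[
\cR=\{(n,s):n\in\mathbb N,\ 0<s\le n^{-1/A}\},
\]
where $\nu\ge cn^{1/(A\beta)}$.

\begin{lemma}\label{wkb}
There are a smooth function $S(x,s)$ and real numbers $\chi$ and $k_a$, $a\in\Gamma\cap[0,1]$, all independent of $r$, with $k_0=\beta\omega$ and the following properties. Put $F_n(s)=s^{-1}n^{-q}e^{-S(n,s)}$. For some $\e\in(0,1)$, uniformly for $x\ge1$ and $0<s\le1$:
\begin{itemize}
\item[\textup{(i)}] The function $\tilde S=S-\int_0^x\log z(u,s)\,du$ satisfies $\tilde S=O(\nu^{1-\e})$ and $\partial_x\tilde S=O(\nu^{-\e})$. Also $s\,\partial_sS\le-c\nu+C$.
\item[\textup{(ii)}] If $p\ge1$ and $\ell=xp^{-1/q}$, then $S=\sum_{a<1}k_a\ell^{1-a}+\chi\log\ell+k_1+O(\ell p^{-\beta/q})$.
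\item[\textup{(iii)}] For each fixed $n$, the function $s^{1-n}F_n(s)$ has a finite positive limit as $s\to0$.
\item[\textup{(iv)}] For $n>2r$ and $m\le r$, the weights $w_{n,m}=\alpha(m,n-m)f_mF_{n-m}/F_n$ satisfy
\[
w_{n,m}\asymp n^qz(sz)^{m-1},\qquad \Lambda_n+\partial_s\log F_n=(1+O(n^{-1-\e}))\sum_{m\le r}w_{n,m}.
\]
\end{itemize}
\end{lemma}

The next lemma controls the mergers in which both particles have size greater than $r$.

\begin{lemma}\label{big}
Let $v_{n,m}=\alpha(m,n-m)F_mF_{n-m}/(n^qzF_n)$. For some $b_0>0$,
\[
\sum_{r<m\le n/2}v_{n,m}\le Cn^{-2}\ \text{ on }\cR,\qquad
\limsup_{s\to0}\sum_{r<m\le n/2}e^{b_0m}v_{n,m}\le Cn^{-2}.
\]
\end{lemma}

\begin{lemma}\label{ratio}
Let $\rho_n=f_n/F_n$. There is $\varrho\in(0,\infty)$, independent of $r$, with the following property. For every $\delta>0$ there are $n_0$ and $s_0>0$ such that $|\rho_n(s)-\varrho|\le\delta$ whenever $(n,s)\in\cR$, $n\ge n_0$ and $s\le s_0$. Moreover $\rho_n(s)$ is bounded on $\cR\cap\{s\le s_0\}$.
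\end{lemma}

\begin{proof}[Proof of Theorem~\ref{fluxthm}]
By the choice of $A$, the region $\cR$ contains all $(n,s)$ with $n\le2K$ and $0<s\le2\tb$.

First let $\tb/4\le s\le2\tb$ and $K/2\le n\le2K$. Then $p^{\beta/q}\asymp sn^\beta\asymp(\log N)^{q+1}$ and $s\ell^\beta=I(p^{1/q})=\omega+O(p^{-\beta/q})$. In particular $z\to1$ and $\ell\asymp\log N$. By Lemma~\ref{wkb}(ii), $S(n,s)=\Sigma(s)+o(1)$ uniformly, where
\[
\Sigma(s)=\sum_{a<1}k_a\Big(\frac\omega s\Big)^{(1-a)/\beta}+\frac\chi\beta\log\frac\omega s+k_1 .
\]
Lemma~\ref{ratio} now gives $n^qf_n(s)\sim\varrho s^{-1}e^{-\Sigma(s)}$. This is also, asymptotically, the contribution of the pair of sizes $\{1,K\}$ to $u_N'(s)$. There are at most $r^2$ pairs in \eqref{flux} whose smaller size lies in $[2,r]$, and each contributes $O(s)$ times as much. By Lemmas~\ref{big} and~\ref{ratio}, the remaining pairs contribute at most
\[
C\sum_{K<n\le2K}n^{-2}\,n^qzF_n=O(K^{-1})\,s^{-1}e^{-\Sigma(s)} .
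\]
Thus $u_N'(s)\sim\varrho s^{-1}e^{-\Sigma(s)}\sim U'(s)$ uniformly on $[\tb/4,2\tb]$, where
\begin{equation}\label{Udef}
U(t)=\frac{\beta\varrho}{c_0}\,t^{1/\beta}e^{-\Sigma(t)} .
\end{equation}
This function has the form \eqref{U}, with
\begin{equation}\label{const}
c_a=k_a\omega^{(1-a)/\beta},\qquad \kappa=(1+\chi)/\beta .
\end{equation}

For $s\le\tb/4$, the three lemmas and the bound $z\le C/s$ give
\[
u_N'(s)\le\sum_{K<n\le2K}Q_n^+(f)\le C\sum_{K<n\le2K}n^qzF_n\le C\sum_{K<n\le2K}s^{-2}e^{-S(n,s)} .
\]
Here $\nu\ge c\log N$, so the last sum increases with $s$ by Lemma~\ref{wkb}(i). Hence $u_N(\tb/4)\le CK\tb^{-2}e^{-\Sigma(\tb/4)}$. Since $\Sigma(\tb/4)-\Sigma(\tb/2)\ge c\log N$, both $u_N(\tb/4)$ and $U(\tb/4)$ are $o(U(\tb/2))$. Integrating $u_N'\sim U'$ from $\tb/4$ to $t$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{wkb}]
Decrease the $\e$ of (H2) so that it is smaller than every positive element of $\Gamma$, and so that $\Gamma$ has no point in $(1,1+\e)$. In this proof $\sum_a$ runs over $\Gamma\cap(0,1]$.

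\emph{Step 1: the form of $S$.} For a function $h(p)$ write $Dh=h'/Y'$, so that $\partial_sh=x^\beta Dh$ and $x\partial_xh=\beta YDh$. The map $h\mapsto YDh$ preserves every $\cH^\mu$. Let $J_0=\log z+\beta Y/p$. By \eqref{Yid}, $DJ_0=-1/p$. Hence $\partial_x(xJ_0)=\log z$ and $xJ_0=\int_0^x\log z(u,s)\,du$. We look for $S$ in the form
\begin{equation}\label{S}
S=xJ_0(p)+\sum_ax^{1-a}J_a(p)+\chi\log x ,
\end{equation}
with $J_a\in C^\infty[0,\infty)$. Setting $\theta_a=(1-a)J_a+\beta YDJ_a+\chi\one(a=1)$, we have
\begin{equation}\label{dS}
\partial_xS=\log z+\sum_ax^{-a}\theta_a,\qquad x^{-q}\partial_sS=-\frac1p+\sum_ax^{-a}DJ_a .
\end{equation}
The construction will ensure that
\begin{equation}\label{need}
\theta_a,\ DJ_a\in\cH^{a-q}.
\end{equation}
In particular these functions will be bounded.

\emph{Step 2: the residual.} Assume \eqref{need}, and put
\[
\zeta=x\partial_x\log z=-\frac{\beta Y}{p(1+p)Y'}\in\cH^{-q}.
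\]
Then $\partial_x^2S=\zeta/x+O(x^{-1-\e})$ and $\partial_x(\zeta/x)=O(x^{-2})$. For $m\le r$ and $x>2r$, Taylor's formula gives
\[
S(x,s)-S(x-m,s)=m\log z+\Theta_m+O(x^{-1-\e}),\qquad
\Theta_m=m\sum_ax^{-a}\theta_a-\frac{m^2\zeta}{2x}.
\]
By definition,
\[
w_{n,m}=n^q\,\frac{\alpha(m,n-m)}{(n-m)^q}\,f_m\,e^{S(n,s)-S(n-m,s)} .
\]
Since $\Theta_m$ is bounded, the first claim of (iv) follows from (H1). Next use (H2), the estimate $B_m(n-m)=B_m(n)+O(n^{-1-\e})$, and $sz\le C$. Together with \eqref{dS} they give
\[
\frac1{n^qz}\Big(\sum_{m\le r}w_{n,m}-\Lambda_n-\partial_s\log F_n\Big)=R(n,s)+O(n^{-1-\e}),
\]
where
\begin{equation}\label{R}
R=\sum_{m\le r}B_m(x)g_m(s)(sz)^{m-1}\big(e^{\Theta_m}-z^{-m}\big)-(1-z^{-1})+\frac1{xzY}+z^{-1}\sum_ax^{-a}DJ_a .
\end{equation}
For the second claim of (iv), it is enough to arrange that $R=O(x^{-1-\e})$.

\emph{Step 3: expansion of the residual.} Call $x^{-a}h(p)$ a \emph{term of order $a$} if $h\in\cH^a$, and a \emph{decaying term of order $a$} if $h\in\cH^{a-q}$. These are $O(\nu^{-a})$ and $O(\nu^{-a}\xi^{-q})$, respectively. Orders add in products, and a product with a decaying factor is decaying.

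The function $x^{-a}$ is a term of order $a$. Both $s=x^{-\beta}Y$ and $sz=x^{-\beta}zY$ are terms of order $\beta$. The functions $1-z^{-m}$ and $1/(xzY)$ are decaying terms of orders $0$ and $1$. Finally, $\Theta_m$ and the last sum in \eqref{R} are sums of decaying terms of positive order.

In \eqref{R}, write $e^{\Theta_m}-z^{-m}=(e^{\Theta_m}-1)+(1-z^{-m})$, and expand $e^{\Theta_m}-1$ and $g_m(s)$ by Taylor's formula to a sufficiently high degree. Every resulting product has a decaying factor. Since $\nu\ge c$, the Taylor remainders and the terms of order greater than $1$ contribute $O(\nu^{-1-\e}\xi^{-q})$. This is $O(x^{-1-\e})$, because $1+\e<q$.

The terms of order $0$ cancel, since $b_{1,0}=g_1(0)=1$. For $a\in\Gamma\cap(0,1]$, the terms of order $a$ add up to
\[
x^{-a}\big(\theta_a+z^{-1}DJ_a-E_a\big),
\]
where $E_a$ is built from known functions and the $\theta_{a'}$ with $a'<a$. It belongs to $\cH^{a-q}$ as soon as \eqref{need} holds for those $a'$. By \eqref{Yid}, the terms of order $a$ cancel exactly when
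\begin{equation}\label{Ja}
(1-a)J_a+qpJ_a'+\chi\one(a=1)=E_a .
\end{equation}

\emph{Step 4: solution of \eqref{Ja}.} We proceed in increasing order of $a$. For $a<1$ take
\begin{equation}\label{ka}
J_a(p)=\int_0^1u^{-a}E_a(pu^q)\,du,\qquad k_a=\int_0^\infty v^{-a}E_a(v^q)\,dv .
\end{equation}
For $a=1$ take
\[
\chi=E_1(0),\qquad J_1(p)=\int_0^p\frac{E_1(v)-\chi}{qv}\,dv .
\]
In both cases \eqref{Ja} holds and $J_a'\in\cH^{a-1-q}$; for $a<1$ this is \eqref{transport}. Hence $DJ_a\in\cH^{a-q}$, and then $\theta_a=E_a-z^{-1}DJ_a\in\cH^{a-q}$. This proves \eqref{need} by induction, and with it (iv).

Since $E_1\in\cH^{-\beta}$, there is a constant $k_1$ such that $J_1=-(\chi/q)\log p+k_1+O(p^{-\beta/q})$ for $p\ge1$. Also $xJ_0=x\log z+\beta\ell I(p^{1/q})=\ell(\beta\omega+O(p^{-\beta/q}))$. Together with \eqref{transport}, these facts give (ii).

For (i), we have $x^{1-a}J_a=O(\nu^{1-a})$ when $0<a<1$, and $J_1+\chi\log x=\chi\log\nu+O(1)$. The bound on $\partial_x\tilde S$ follows from \eqref{dS} and \eqref{need}. The same two formulas give $s\,\partial_sS=-xY/p+O(\nu^{1-\e})$, and $xY/p\asymp\nu$. Claim (iii) follows from \eqref{S}, because $z\sim1/(sn^\beta)$ as $s\to0$.

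Finally, the terms of order at most $1$ involve only Taylor coefficients of the $f_m$ of degree at most $1/\beta$, and $1/\beta\le r-1$. Increasing $r$ adds terms of size $O(s^r)$ to \eqref{tSE}, which leaves those coefficients unchanged. So $S$ does not depend on $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{big}]
Let $m\le n/2$ and $\nu=\nu(n,s)$, and suppress the argument $s$. By (H1) and \eqref{nu},
\[
v_{n,m}\le Cm^{q'}\nu^\beta\exp\big(S(n)-S(n-m)-S(m)\big).
\]
By \eqref{nu} and the monotonicity of $z$, there is $c'\in(0,1)$ such that, for $0<u\le m$,
\[
\frac{z(u)}{z(n-m+u)}\ge\frac{z(u)}{z(n/2)}\ge\max\big(1,(c'\nu/u)^\beta\big).
\]
Put $\bar m=\min(m,c'\nu)$. Integrating the logarithm of this inequality, we see that the contribution of $S-\tilde S$ to the exponent is at most $-\beta\bar m\log(ec'\nu/\bar m)$.

By Lemma~\ref{wkb}(i), $|\tilde S(m)|\le C\bar m^{1-\e}$, and $|\tilde S(n)-\tilde S(n-m)|\le C\min(m\nu^{-\e},\nu^{1-\e})\le C\bar m^{1-\e}$. The sum of these two errors is at most $\beta\bar m/2+C$. Therefore
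\[
v_{n,m}\le Cm^{q'}\nu^\beta e^{-\beta\bar m/2}\Big(\frac{\bar m}{c'\nu}\Big)^{\beta\bar m}.
\]
For $r<m\le c'\nu$ the last factor is at most $(m/(c'\nu))^{\beta(r+1)}$, so these terms add up to at most $C\nu^{-\beta r}$. The terms with $m>c'\nu$ add up to at most $Cn^{q'+1}\nu^\beta e^{-\beta c'\nu/2}$. Both bounds are $O(n^{-2})$ on $\cR$, since $\nu\ge cn^{1/(A\beta)}$ and $r\ge2A$.

As $s\to0$ we have $\nu\to n$, so eventually $\bar m\ge c'm$. With $b_0=\beta c'/4$ we then have $e^{b_0m}\le e^{\beta\bar m/4}$, and the same summation gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ratio}]
\emph{Step 1: an averaging identity.} By Lemma~\ref{wkb}(iii), $\rho_n$ extends continuously to $s=0$. Its value $\varrho_n$ there is positive, and is independent of $r$ by \eqref{dn}.

Put $\Omega_n=\Lambda_n+\partial_s\log F_n$. By Lemma~\ref{wkb}(iv), there is $n_1>2r$ such that $\Omega_n\asymp n^qz$ for $n\ge n_1$ and $s\le1$. For these $n$, equation \eqref{tSE} reads $\partial_s\rho_n=\Omega_n(\hat\rho_n-\rho_n)$, where
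\begin{equation}\label{hat}
\hat\rho_n=(1+O(n^{-1-\e}))\sum_{m\le r}\pi_{n,m}\rho_{n-m}+\mathcal E_n,\qquad
0\le\mathcal E_n\le C\sum_{r<m\le n/2}v_{n,m}\rho_m\rho_{n-m}.
\end{equation}
The numbers $\pi_{n,m}=w_{n,m}/\sum_{i\le r}w_{n,i}$ are probability weights, and $1-\pi_{n,1}\le C\nu^{-\beta}$. Since $\Omega_n\ge c/s$ is not integrable at $0$,
\begin{equation}\label{avg}
\rho_n(s)=\int_0^s\hat\rho_n(u)\,\Omega_n(u)\exp\Big(-\int_u^s\Omega_n\Big)du ,
\end{equation}
and the right side is an average of $\hat\rho_n$ against a probability measure on $(0,s]$.

\emph{Step 2: the sequence $\varrho_n$ is bounded.} Letting $s\to0$ and using Lemma~\ref{big}, we get for $n\ge n_1$
\begin{equation}\label{rec}
\varrho_n\le(1+Cn^{-1-\e})\max_{1\le m\le r}\varrho_{n-m}+Cn^{-2}\max_{r<m\le n/2}e^{-b_0m}\varrho_m\varrho_{n-m}.
\end{equation}
If $b$ is large, then $\varrho_n\le e^{b(n-1)}$ for all $n\ge2$. Indeed, this holds for $n<n_1$, and the induction hypothesis bounds the right side of \eqref{rec} by $Ce^{b(n-2)}$.

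Now suppose that $\varrho_n=O(e^{bn})$ for some $b>0$. Put $b'=(b-b_0)_+$ and $y_n=e^{-b'n}\varrho_n$. Then $e^{-b_0m}y_m$ is bounded, and \eqref{rec} gives $y_n\le(1+Cn^{-1-\e})\max_{k<n}y_k$. So $y_n$ is bounded, that is, $\varrho_n=O(e^{b'n})$. After finitely many repetitions we reach $\varrho_n=O(1)$.

\emph{Step 3: the sequence $\varrho_n$ converges.} By \eqref{hat} and \eqref{avg}, the bounded sequence $\underline\varrho_n=\min_{n-r<k\le n}\varrho_k$ satisfies $\underline\varrho_n\ge(1-Cn^{-1-\e})\underline\varrho_{n-1}$. It therefore has a limit $\varrho\in(0,\infty)$. The same formulas and the bound on $1-\pi_{n,1}$ show that $\varrho_n-\varrho_{n-1}\to0$. Hence $\varrho_n\to\varrho$.

\emph{Step 4: positive times.} Let $\bar\varrho=1+\sup_n\varrho_n$, $(n,s)\in\cR$ and $n\ge n_1$. Suppose that $\rho_k(u)\le\bar\varrho$ for all $k<n$ and $u\le s$. Then \eqref{hat}, \eqref{avg} and Lemma~\ref{big} give
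\begin{equation}\label{ind}
|\rho_n(s)-\varrho|\le\max_{1\le m\le r}\,\sup_{u\le s}|\rho_{n-m}(u)-\varrho|+C_1n^{-1-\e},
\end{equation}
with $C_1$ independent of $n$ and $s$.

Given $\delta\in(0,1)$, choose $n_0\ge n_1$ so that $C_1\sum_{n>n_0}n^{-1-\e}<\delta/2$ and $|\varrho_n-\varrho|<\delta/2$ for $n>n_0-r$. By continuity, choose $s_0$ so that for $s\le s_0$ we have $\rho_n(s)\le\bar\varrho$ when $n\le n_0$, and $|\rho_n(s)-\varrho|\le\delta/2$ when $n_0-r<n\le n_0$. The region $\cR$ is stable under decreasing $n$ or $s$. Induction on $n>n_0$ with \eqref{ind} therefore yields
\[
|\rho_n(s)-\varrho|\le\frac\delta2+C_1\sum_{n_0<k\le n}k^{-1-\e}\le\delta\qquad\text{on }\cR\cap\{s\le s_0\}.
\]
At each stage this gives $\rho_n(s)\le\bar\varrho$, as the next stage requires.
\end{proof}

\section{The sum kernel}\label{s5}

\begin{proof}[Proof of Theorem~\ref{sum}]
Here $B_m=1$, so $\Gamma$ is generated by $\beta$ and $1$. Also $g_1(s)=1-2s+O(s^2)$ and $g_2(0)=1$, and \eqref{dn} is the recursion in (i). Two groups of terms in \eqref{R} will be needed. The first is
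\begin{equation}\label{grp1}
\frac1x\Big(\frac1{zY}-\frac\zeta2\Big),
\end{equation}
of order $1$. The second comes from the depletion of monomers and the absorption of dimers. It has order $\beta$ and equals
\begin{equation}\label{grp2}
-2s(1-z^{-1})+sz(1-z^{-2})=x^{-\beta}\frac{Y}{p(1+p)} .
\end{equation}

\emph{Step 1: the prefactor.} Suppose that $1/\beta$ is not an integer. Then no product of terms with orders in $\beta\mathbb N$ has order $1$. So $E_1$ comes from \eqref{grp1} alone, and by \eqref{Yid},
\[
E_1=\frac\zeta2-\frac1{zY}=-1-\frac\beta2+qp\,\frac d{dp}\log\frac{p\sqrt{(1+p)Y'}}{Y}.
\]
Thus $\chi=-1-\beta/2$, and $J_1$ is the logarithm in this formula. As $p\to\infty$ we have $Y\sim\omega p^{\beta/q}$ and $Y'\sim(\beta\omega/q)p^{-1/q}$, so $e^{k_1}=\sqrt{\beta/(q\omega)}$. Substitution in \eqref{Udef} gives $\kappa=-1/2$ and $C_*=\varrho\sqrt{q/\beta}$.

\emph{Step 2: $q\ge2$.} In this case $\Gamma\cap(0,1)$ is empty. For $q>2$, Step 1, formula \eqref{S} and Stirling's formula give
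\[
\lim_{s\to0}s^{1-n}F_n(s)=\big(n^{n-1/2}e^{-n}\big)^\beta\sim(2\pi)^{-\beta/2}((n-1)!)^\beta .
\]
Hence the limit $\Xi$ exists and $\varrho=(2\pi)^{\beta/2}\Xi$, so that $U=\Xi\phi$. The recursion gives $d_n\ge(n-1)^\beta d_{n-1}$, with strict inequality for $n\ge3$. Therefore $\Xi>1$.

For $q=2$, both \eqref{grp1} and \eqref{grp2} have order $1$. So $\chi=E_1(0)=-3/2-1$, and \eqref{const} gives $\kappa=-3/2$. Also $c_0=\pi^2/4$.

\emph{Step 3: $1<q<2$.} By \eqref{grp2}, $E_\beta=-Y/(p(1+p))$. By \eqref{ka} and an integration by parts,
\[
-k_\beta=\int_0^\infty\frac{I(v)\,dv}{v^q(1+v^q)}
=\frac1\beta\int_0^\infty\frac{v^{-\beta}\,dv}{1+v^q}-\frac{\omega^2}2
=\frac{\pi}{q\beta\,|\sin(2\pi/q)|}-\frac{\omega^2}2=\omega^2\vartheta_q .
\]
The first integral shows that $\vartheta_q>0$. By \eqref{const}, $\beta c_\beta/c_0=k_\beta/\omega^2=-\vartheta_q$. Since $\beta<1$, the equation $NU(t_N)=1$ reads
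\[
c_0t_N^{-1/\beta}\big(1-(\vartheta_q/\beta)t_N+o(t_N)\big)=\log N .
\]
Raising this to the power $\beta$ gives $t_N=\tb(1-\vartheta_q\tb+o(\tb))$, which completes the proof of (iii).
\end{proof}

\end{document}
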